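# Sub-ballistic spreading in the monodimensional ideal gas: the growth of the king population from Newton's laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Energy injected at one point of a gas of hard points with alternating masses divides it into disturbed particles (the kings) and undisturbed ones (the people). We bound the number of kings using only the deterministic dynamics. In a gas initially at rest, with equidistant or random positions, this number is at least of order $t^{2/3}$, and it is $o(t)$ unless the mass ratio is an algebraic unit. Every rational ratio other than 1 is covered. An upper bound of the same kind holds when two fast particles are inserted into a thermal gas on a ring. For the same mass ratios we prove the conjecture of Chakraborti, Dhar and Krapivsky that, in a half-infinite gas struck at its end, every particle eventually stops colliding.

## 1. Introduction

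Descriptions of a gas out of equilibrium usually supplement Newton's laws with a statistical assumption, such as molecular chaos, local equilibrium or an extremum principle. The hard-point gas with two alternating masses is a standard test of these assumptions. Here we ask what can be established about it without any of them.

Calbet and López-Ruiz [1,2] inserted two very fast particles into such a gas, with masses 1 and 2. They described the relaxation by two populations: the *people*, which keep the original temperature, and the *kings*, which share the injected energy. From a spatially homogeneous Boltzmann equation they obtained a conversion rate proportional to the sum of the kings' speeds, and they fitted the number of people by an exponential in time. In that description the kings multiply at least ballistically until the people begin to run out.

Later work treated the injection as a blast wave [3–5]. Euler hydrodynamics predicts that the number of kings grows as $t^{2/3}$ in a cold gas, and simulations agree closely. For a half-infinite gas struck at its end, the exponent is $0.6279\ldots$ [6]. These conclusions assume local equilibrium, and they can fail. Holovatch, Kozitsky, Pilorz and Holovatch [7] found exact solutions with equidistant particles whose front is ballistic for all time. They occur at the mass ratios

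$$\mathcal M_k=\cot\frac{\pi}{2(2k+1)}\,\cot\frac{\pi}{2k+1},\qquad \mathcal M_1=1,\quad \mathcal M_2=2+\sqrt5,\ \dots \tag{1}$$

To our knowledge, sub-ballistic spreading has not been proved for any mass ratio.

We prove it for every ratio that is not an *algebraic unit*, that is, not a root of an integer polynomial whose leading and constant coefficients are $\pm1$. The units form a countable set, the only positive rational one is 1, and all the ratios (1) are units. For masses 1 and 2 at unit mean spacing, we find that the number $n_{\rm k}$ of kings in a cold gas with energy $E$ obeys

$$(2-o(1))\,(Et^2)^{1/3}\le n_{\rm k}(t)\le \frac{15\sqrt{2E}\;t}{\sqrt{\log^* t}}$$

for large $t$. Here $\log^*t$ is the number of logarithms needed to bring $t$ down to at most 1. The lower bound has the hydrodynamic exponent. The upper bound is the main result. It excludes ballistic growth, although it is far from $t^{2/3}$.

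Section 2 defines the gas and its populations. Section 3 shows that a group of particles cannot pass on all of its energy, and Section 4 turns this into a bound on the speed of a front. The bound is applied to the cold gas in Section 5, to the thermal gas of [1] in Section 6, and to the half-infinite gas in Section 7. Section 8 discusses the results. Two auxiliary estimates are derived in the appendices.

## 2. The monodimensional gas and its two populations

Particle $i$ has position $x_i$, velocity $v_i$ and mass $m_i$, with $x_i\le x_{i+1}$. The masses alternate between 1 and $\mu>1$. A collision between a light and a heavy particle gives

$$v_l'=\frac{(1-\mu)v_l+2\mu v_h}{1+\mu},\qquad v_h'=\frac{2v_l+(\mu-1)v_h}{1+\mu}. \tag{2}$$

This map is orthogonal in the generalized momenta $p_i=\sqrt{m_i}\,v_i$. The total energy $E>0$ is finite, so no speed exceeds
$$V=\sqrt{2E}.$$

If several particles meet at a point, approaching neighbours collide one pair at a time, in any order. Our results hold for every choice. Simultaneous events are put in a definite order and treated as distinct instants, separated by intervals of zero duration. A ring is unrolled periodically onto the line.

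We use two classical facts. The first is a bound on the number of collisions, of the kind found in [8,9]. Appendix A proves the form needed here, which makes no reference to positions.

**Lemma 1.** *A sequence of collisions between approaching neighbours among $n$ consecutive particles has length at most $(9(1+\mu)n^2)^n$.*

In the situations considered below, it follows that only finitely many collisions occur in a finite time.

The second fact is the virial identity (see [10] for hard spheres). Colliding points have the same position, so $\sum m_ix_iv_i$ does not jump. For an isolated group with energy $E$,

$$\frac{d}{dt}\sum m_ix_i^2=2\sum m_ix_iv_i,\qquad \frac{d}{dt}\sum m_ix_iv_i=2E. \tag{3}$$

To define the populations, we compare the actual motion with the *reference motion*, in which nothing is injected. At time 0 the kings are a finite block of particles containing the disturbance. Any other particle becomes a king at its first collision with a king, in either of the two motions.

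The people therefore follow their reference trajectories exactly. The number of particles in any range of momenta differs from its reference value by at most $n_{\rm k}(t)$. This relates our definition to the momentum threshold used in [1].

The boundary between the populations is an instance of the following notion.

**Definition.** Let $w\ge0$. A *$w$-front* of length $K$ is a sequence of instants $\tau_0<\dots<\tau_K$, with positions $\xi_k=x_k(\tau_k)$, such that for $1\le k\le K$:

- **(F1)** particles $k-1$ and $k$ do not collide strictly between $\tau_{k-1}$ and $\tau_k$;
- **(F2)** just before $\tau_k$, particle $k$ has speed at most $w$;
- **(F3)** either $\tau_k$ is a collision of $k-1$ with $k$, or no collision occurs at $\tau_k$ and $\xi_k-\xi_{k-1}\le w(\tau_k-\tau_{k-1})$.

We write $R(t)=k$ for $\tau_k\le t<\tau_{k+1}$.

Give the label 0 to the rightmost initial king, and let $\tau_k$ be the instant at which particle $k$ becomes a king. If $w$ bounds the reference speeds, this is a $w$-front, as long as it has not met the opposite boundary. The second case of (F3) corresponds to a collision in the reference motion only. In that case $\xi_{k-1}$ and $\xi_k$ both lie on the reference trajectory of particle $k-1$. The left boundary is treated by reflection.

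## 3. Perfect transmission requires the mass ratio to be an algebraic unit

Let $U$ be a product of $\nu$ collision maps acting on the generalized momenta of finitely many consecutive particles. For a nonempty set $S$ of these particles, let $U_S$ be the submatrix with rows and columns in $S$.

**Lemma 2.** *The function $P(\mu)=(1+\mu)^{\nu|S|}\det U_S$ is an integer polynomial of degree $\nu|S|$, with leading and constant coefficients $\pm1$. In particular, $U_S$ is invertible if $\mu$ is not an algebraic unit.*

*Proof.* Passing from generalized momenta to velocities is a diagonal conjugation, so it preserves principal minors. In velocity variables, $(1+\mu)$ times a collision matrix has entries in $\mathbb Z[\mu]$ of degree at most 1. Hence $P\in\mathbb Z[\mu]$ has degree at most $\nu|S|$.

List the light particles before the heavy ones. At $\mu=0$, Eq. (2) reads $v_l'=v_l$, $v_h'=2v_l-v_h$. Every collision matrix is then lower triangular with diagonal entries $\pm1$. The same holds for any product and for its principal submatrices, so $P(0)=\pm1$.

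As $\mu\to\infty$, Eq. (2) becomes $v_l'=-v_l+2v_h$, $v_h'=v_h$. The matrices are now upper triangular with diagonal entries $\pm1$. Thus $\det U_S\to\pm1$, and this limit is the coefficient of $\mu^{\nu|S|}$. ∎

In the solutions of [7], one particle hands all of its energy to particles initially at rest. A diagonal entry of $U$ then vanishes, so the ratios (1) are units.

**From now on, $\mu$ is not an algebraic unit.** Let $\varepsilon(n)$ be the minimum of $|\det U_S|$ over all groups of at most $n$ consecutive particles, all products of at most $2^{n^2}$ collisions, and all $S$. This is a minimum over a finite set, so $0<\varepsilon(n)\le1$. Since $U$ is orthogonal, the singular values of $U_S$ are at most 1, and each is therefore at least $|\det U_S|$. Hence

$$|U_S\,p|\ge\varepsilon(n)\,|p|. \tag{4}$$

Choose an integer $s_1\ge2$ such that the bound in Lemma 1 is at most $2^{n^2}$ for $n\ge s_1$. Define a sequence of scales by

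$$\Lambda_j=\left\lceil \frac{9s_j^3}{\varepsilon(2s_j^2)^2}\right\rceil,\qquad s_{j+1}=2\Lambda_j. \tag{5}$$

For $K\ge e^{s_3}$, let $J(K)$ be the largest integer $J$ with $s_{2J+1}\le\ln K$. Then $J(K)\to\infty$ and $J(K)\le\ln K$. Also $J(\sqrt K)\ge J(K)-1$ for large $K$. Appendix B gives the following rate.

**Lemma 3.** *For every algebraic $\mu$ that is not a unit, and for Lebesgue-almost every $\mu$, we have $J(K)\ge\frac16\log^*K-O(1)$.*

## 4. Evolution of a front

By (4), a short packet of fast particles leaves energy behind as it advances. This alone does not slow the front, because other particles could collect that energy and bring it back. We deal with this by choosing a range of distances behind the front that contains little energy. Transport across that range is then too slow to keep up with a fast front.

**Theorem 1.** *Consider a gas of energy $E$ on a line, on a half-line, or on a ring with at least $K$ particles. Let $K\ge e^{s_3}$, $J=J(K)$ and $w\le V/(\sqrt\mu\,\ln K)$. Every $w$-front of length $K$ and duration $T=\tau_K-\tau_0$ satisfies, for all $h>0$,*

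$$\xi_K-\xi_0\le\frac{3VT}{\sqrt J}+\frac{12hK}{J}+2\sum_{k=1}^K\big(|\xi_k-\xi_{k-1}|-h\big)_+ . \tag{6}$$

*Proof.* **Step 1: choice of a scale.** Define the lag of a particle $i\le R(t)$ by

$$\lambda_i(t)=\max\left\{R(t)-i,\ \frac{|x_i(t)-\xi_{R(t)}|}{h}\right\}.$$

Let $E_j(t)$ be the energy of the particles with $s_j<\lambda_i(t)\le s_{j+1}$. For $J<j\le2J$ these sets are disjoint and lie among $K$ consecutive particles, so their energies add up to at most $E$. Fix one such $j$ with

$$\int_{\tau_0}^{\tau_K}E_j(t)\,dt\le \frac{ET}{J}. \tag{7}$$

Write $s=s_j$, $\Lambda=\Lambda_j$, $\varepsilon=\varepsilon(2s^2)$ and $u=V/\sqrt J$. Since $J\le s\le\Lambda\le\ln K$,

$$u^2=2E/J,\qquad \Lambda\mu w^2\le u^2. \tag{8}$$

Divide the steps $1,\dots,K$ into at most $2K/\Lambda$ windows, each of at most $\Lambda$ consecutive steps. Consider a window $a<k\le a'$. Let $L=\tau_{a'}-\tau_a$, and let $Z$ be its contribution to the sum in (6). We shall prove

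$$\xi_{a'}-\xi_a\le 2uL+\frac2u\int_{\tau_a}^{\tau_{a'}}E_j\,dt+\frac{6\Lambda h}{J}+2Z. \tag{9}$$

Summing (9) over the windows, and using (7) and (8), gives (6).

If $Z>\Lambda h$, then $\xi_{a'}-\xi_a\le\Lambda h+Z\le2Z$ and (9) holds. We therefore assume $Z\le\Lambda h$.

**Step 2: an isolated packet.** Call step $k$ *fast* if $\tau_k$ is a collision and $v_{k-1}>u$ just before it. By (F1), particle $k-1$ is hit only from the left between $\tau_{k-1}$ and $\tau_k$, so its velocity does not decrease there. Together with (F3), this shows that a step which is not fast satisfies

$$\xi_k-\xi_{k-1}\le u(\tau_k-\tau_{k-1}). \tag{10}$$

If the window has no fast step, (9) follows. Otherwise let $b$ be its last fast step, and put $L_1=\tau_b-\tau_a$.

Define an index $r(t)$ on $[\tau_a,\tau_b]$ backwards in time, starting from $r(\tau_b)=b$. Follow particle $r$ back to its most recent collision with $r-1$, then follow $r-1$, and so on. In forward time $r(t)$ is nondecreasing. The path $y(t)=x_{r(t)}(t)$ is continuous and piecewise linear, with $\dot y=v_{r(t)}$.

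The *packet* is the set
$$\Pi(t)=\{r(t),\dots,R(t)\}.$$
We regard particle $k$ as joining it just before $\tau_k$. Its leftmost particle leaves just after the collision at which $r(t)$ increases. With these conventions, members of the packet collide only with each other. This follows from (F1) at the right end and from the definition of $r$ at the left end. By (F2) and (8), all the particles that join during the window bring a total energy of at most $u^2/2$.

The packet is never empty on $[\tau_a,\tau_b]$. If it were, then after its last empty period its energy would be at most $u^2/2$. But just before $\tau_b$ it contains particle $b-1$, whose velocity exceeds $u$.

In particular $r(\tau_a)\le a$, so $y(\tau_a)\le\xi_a$. Also $y(\tau_b)=\xi_b$. If $\xi_b\le\xi_a$, then (10) gives (9). Otherwise the path $y$ visits every point of $I=[\xi_a,\xi_b]$.

**Step 3: covering the interval.** Divide the instants with $y(t)\in I$ into four classes. For each class we bound the measure of the set of points visited.

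(i) *Instants with $|\dot y|\le u$.* They cover a measure of at most $uL_1$.

(ii) *Instants with $r(t)<a-\Lambda$.* The particles $a-\Lambda+1,\dots,a$ were at or to the left of $\xi_a$ at time $\tau_a$, and are now at or to the right of $y(t)$. The Cauchy–Schwarz inequality gives $\Lambda\,(y(t)-\xi_a)^2\le2EL_1^2$. These instants cover at most $VL_1/\sqrt\Lambda\le uL_1$.

(iii) *The remaining instants with $\lambda_{r(t)}(t)>s$.* Here $R-r\le2\Lambda$ and $|y-\xi_R|\le\Lambda h+Z\le2\Lambda h$. The lag is thus at most $s_{j+1}$, so $\dot y^2\le2E_j$. Since $|\dot y|>u$, we have $|\dot y|\le2E_j/u$. These instants cover at most $(2/u)\int_{\tau_a}^{\tau_b} E_j\,dt$.

(iv) *The remaining instants.* They have $|\dot y|>u$ and $\lambda_{r(t)}(t)\le s$, and we call them *tight*. At a tight instant the packet has at most $s+1$ particles and energy greater than $u^2/2$.

**Step 4: tight instants cover little.** Let $G$ be the set of values of $R(t)$ at tight instants, and suppose it is nonempty. Put $k_1=\min G$, and let $k_{i+1}$ be the least element of $G$ greater than $k_i+s$. This gives $k_1<\dots<k_g$. Choose tight instants $t_i$ with $R(t_i)=k_i$. Since
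$$r(t_{i+1})\ge k_{i+1}-s>k_i,$$
every particle of $\Pi(t_i)$ has left the packet by time $t_{i+1}$.

At most $\Lambda/s^2$ indices $i$ have $k_{i+1}-k_i>s^2$. Take any other $i<g$, and set
$$S=\Pi(t_i),\qquad S'=\{r(t_i),\dots,k_{i+1}\}.$$
Then $|S'|\le s^2+s+1\le2s^2$.

Form a vector $p$ indexed by $S'$. On $S$ it consists of the generalized momenta at $t_i$, and on $S'\setminus S$ of the values with which the particles join. Freeze each coordinate before its particle joins and after it leaves. The collisions within the packet between $t_i$ and $t_{i+1}$ then act on $p$ as a sequence of the kind considered in Lemma 1. Their product $U$ therefore satisfies (4).

The vector $(Up)_S$ lists the generalized momenta with which the particles of $S$ leave. We have $|p_S|>u$. By (5) and (8),
$$|p_{S'\setminus S}|^2\le s^2\mu w^2\le s^2u^2/\Lambda\le\varepsilon^2u^2/4.$$
Hence
$$|(Up)_S|\ge\varepsilon|p_S|-|p_{S'\setminus S}|\ge\varepsilon u/2 .$$
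The particles of $S$ thus remove an energy of at least $\varepsilon^2u^2/8=\varepsilon^2E/(4J)$.

The sets $\Pi(t_i)$ are disjoint, and the total energy that can leave after $t_1$ is at most $E+u^2/2\le2E$. There are therefore at most $8J/\varepsilon^2$ such indices $i$. Using $J\le s$ and (5),

$$g\le1+\frac{8J}{\varepsilon^2}+\frac{\Lambda}{s^2}\le\frac{2\Lambda}{s^2}.$$

At a tight instant, $y(t)$ is within $sh$ of some $\xi_k$ with $k_i\le k\le\min(k_i+s,b)$. For each $i$, these $\xi_k$ lie in an interval whose length is at most $sh$ plus the corresponding terms of $Z$. Different $i$ use different terms. So the tight instants cover at most
$$3shg+Z\le 6\Lambda h/J+Z.$$

Adding the four contributions bounds $\xi_b-\xi_a$. By (10), $\xi_{a'}-\xi_b\le u(L-L_1)$. This proves (9), and hence the theorem. ∎

## 5. The king population in the cold gas

Consider an infinite gas in which all but finitely many particles are initially at rest. We assume that the initial positions $z_i$ are strictly increasing and satisfy

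$$\lim_{|i|\to\infty}\frac{z_i}{i}=1,\qquad \lim_{h\to\infty}\limsup_{K\to\infty}\frac1K\sum_{|i|\le K}(z_i-z_{i-1}-h)_+=0. \tag{11}$$

This holds for equidistant positions. By the ergodic theorem it also holds almost surely for stationary ergodic gaps of mean 1, and in particular for Poisson positions.

**Theorem 2.** *Under (11), as $t\to\infty$,*

$$(1-o(1))\left(\frac{24Et^2}{1+\mu}\right)^{1/3}\le n_{\rm k}(t)\le(6+o(1))\frac{Vt}{\sqrt{J(t)}}. \tag{12}$$

*In particular $n_{\rm k}(t)=o(t)$. For the mass ratios of Lemma 3, $n_{\rm k}(t)\le15Vt/\sqrt{\log^*t}$ for all large $t$.*

*Proof.* The right boundary of the kings is a $0$-front with $\xi_k=z_k$. If it converts only finitely many particles, there is nothing to bound on that side. Otherwise divide (6) by $K$, let $K\to\infty$, and then let $h\to\infty$. This gives
$$\liminf_{K\to\infty}\frac{3V\tau_K}{K\sqrt{J(K)}}\ge1.$$
When $R(t)\ge\sqrt t$, we have $J(R(t))\ge J(t)-1$, and so

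$$R(t)\le(3+o(1))\frac{Vt}{\sqrt{J(t)}}. \tag{13}$$

When $R(t)<\sqrt t$, (13) holds because $J(t)\le\ln t$. The same bound on the left gives the upper bound in (12). The last statement follows from Lemma 3 and $6\sqrt6<15$.

For the lower bound, fix $t$. Let $\alpha<\beta$ be the positions of the two people adjacent to the kings at time $t$, and put $W=\beta-\alpha$. The particles between them form an isolated group during $[0,t]$. Consider the sum over this group
$$F(t')=\sum m_i\,(\beta-x_i(t'))(x_i(t')-\alpha)\ge0 .$$
Let $P_0$ be the total momentum and $c=\sum m_iz_iv_i(0)$. By (3),
$$F(t)=F(0)-2Et^2-2ct+(\alpha+\beta)P_0t .$$
Since $F(t)\ge0$, this forces $W\to\infty$. The first condition in (11) then gives
$$n_{\rm k}\sim W,\qquad F(0)\sim\frac{1+\mu}{2}\,\frac{W^3}{6},\qquad \alpha+\beta=O(W).$$
Along any sequence of times with $W=O(t^{2/3})$, the terms containing $c$ and $P_0$ are $o(t^2)$. Hence $(1+\mu)W^3/12\ge(2-o(1))Et^2$, which is the lower bound. ∎

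The lower bound does not use the restriction on $\mu$. For $\mu=2$ it is $2(Et^2)^{1/3}$, compared with the hydrodynamic prediction $3.35\,(Et^2)^{1/3}$ of [4].

Equation (3) also gives $2Et+c\le\max(|\alpha|,|\beta|)\sum m_i|v_i|$. By (12), the sum of the kings' speeds therefore tends to infinity, while the mean conversion rate $n_{\rm k}(t)/t$ tends to zero. The proportionality between conversion rate and summed speeds obtained in [1] cannot hold in the cold limit.

## 6. The king population in the thermal gas on a ring

We now turn to the experiment of [1]. An even number $N$ of particles is in canonical equilibrium, at a fixed temperature $\theta>0$, on a ring of length $N$. Two particles of masses 1 and $\mu$ are inserted into one gap, preserving the alternation. Their velocities are arbitrary. The initial kings are these two particles and their two neighbours, and $E$ is the total energy after the insertion.

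**Theorem 3.** *With probability tending to 1 as $N\to\infty$, the following holds for every insertion and every integer $K$ with $(\ln N)^3\le K\le N/4$:*

$$n_{\rm k}(t)\le2K+4\qquad\text{for all}\quad t<\frac{K\sqrt{J(K)}}{4V}. \tag{14}$$

*Proof.* Put $w=\ln N$ and $q=\lceil(\ln N)^2\rceil$. With probability tending to 1, the reference motion has three properties.

(a) Its energy is at least $N\theta/4$.

(b) No speed exceeds $w$ during $[0,N]$.

(c) At every time in $[0,N]$, any $q$ consecutive gaps $g_i$ satisfy $\sum g_i\ge0.95q$ and $\sum(g_i-4)_+\le0.05q$.

Property (a) is the law of large numbers. Property (b) holds at time 0 by the Gaussian tail bound. By stationarity, the collisions of a given pair occur with intensity $(v_i-v_{i+1})_+$ times the Gaussian law of the velocities, times the density of the gap at zero, which is at most 1. Collisions conserve the energy of the pair. The expected number of collisions in $[0,N]$ producing a speed above $w$ is therefore at most $CN^2e^{-w^2/C}$, with $C$ depending only on $\mu$ and $\theta$. This tends to zero.

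For (c), the gaps at a fixed time are distributed as $Ne_i/\sum_l e_l$, where the $e_i$ are independent exponential variables of mean 1. The mean of $(e_i-4)_+$ is $e^{-4}<0.02$. By Chernoff's bound, for given $q$ gaps at a given time, the stricter inequalities with $0.96$ and $0.04$ fail with probability at most $Ce^{-q/C}$. Take a union bound over the $N$ starting points and over a time grid of spacing $1/N$. By (b), a gap changes by at most $2w/N$ between grid times. This proves (c).

Assume (a)–(c), and consider whichever boundary first converts $K$ particles, say the right one. Up to that time it has not met the other. Let $K'$ be the largest multiple of $q$ not exceeding $K$, and put $T=\tau_{K'}$ and $J=J(K')$. Uniformly in $K$, we have $K'/K\to1$, $J\to\infty$ and $J\ge J(K)-1$.

By (a), $V\ge\sqrt{N\theta/2}$. For large $N$, the time in (14) is thus less than $N$, and we may assume $T\le N$. The boundary is then a $w$-front with $w\le V/(\sqrt\mu\ln K')$.

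Each $\xi_k$ lies on the reference trajectory of particle $k$. Split the steps into runs of length $q$, and apply (c) at the start of each run. During a run of duration $L$, every reference particle moves by at most $wL$. Summing over the runs gives

$$\xi_{K'}-\xi_0\ge0.95K'-wT,\qquad \sum_{k=1}^{K'}\big(|\xi_k-\xi_{k-1}|-4\big)_+\le0.05K'+2wqT .$$

Theorem 1 with $h=4$ now yields

$$K'\left(0.85-\frac{48}{J}\right)\le T\left(\frac{3V}{\sqrt J}+5wq\right).$$

Here $wq=O((\ln N)^3)=o(V/\sqrt J)$. Since $0.85/3>1/4$, we obtain $\tau_K\ge T\ge K\sqrt{J(K)}/(4V)$ for large $N$. ∎

In [1] the injected energy is at least about half of $E$. The kings' speeds then add up to at least a constant times $V$. Theorem 3 shows that the mean conversion rate is nevertheless $o(V)$, up to the stage at which a finite fraction of the gas has been converted.

## 7. Evaporation of a half-infinite gas

Chakraborti, Dhar and Krapivsky [6] studied a cold gas on a half-line whose leftmost particle is given a positive velocity. Their Conjecture C1 states that each particle eventually stops colliding. They also assert, without proof, that all final velocities are negative. The bound on the front gives both statements.

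**Theorem 4.** *Suppose that $\mu$ is not an algebraic unit, and that the positions of the particles $i\ge0$ satisfy the one-sided form of (11). Give finitely many particles nonzero velocities, with total momentum $P_0>0$. Then every particle undergoes finitely many collisions, and its final velocity is strictly negative.*

*Proof.* Let $Q_i(t)=\sum_{l>i}m_lv_l(t)$. It changes only when $i$ and $i+1$ collide, and then it increases. It is bounded, because it equals $P_0-\sum_{l\le i}m_lv_l$. Hence every velocity has a limit $v_i^\infty$.

The particles keep their order, so $v_i^\infty$ is nondecreasing in $i$. Let $X(t)$ be the position of the first particle not yet reached. Then $X(t)=o(t)$ by (13), so $v_i^\infty\le0$ for all $i$.

Suppose that $v_k^\infty=0$ for some $k$, and take the least such $k$. Then $v_i^\infty=0$ for all $i\ge k$. If $k>0$, we have $v_{k-1}^\infty<0$, so particles $k-1$ and $k$ eventually stop colliding. In either case, the particles $i\ge k$ are eventually isolated, with momentum
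$$P'=P_0-\sum_{i<k}m_iv_i^\infty>0$$
and therefore with a constant energy $E'>0$.

For each $i\ge k$, the quantity $Q_i(t)$ increases to $P'$, so $Q_i(t)\le P'$ at all times. Summation by parts, up to the last moving particle, gives for large $t$
$$\sum_{i\ge k}m_ix_iv_i=x_kP'+\sum_{i\ge k}(x_{i+1}-x_i)\,Q_i\le P'X(t)=o(t).$$
By (3), the left side equals $2E't$ plus a constant. This contradiction shows that $v_i^\infty<0$ for every $i$.

Finally, $\sum m_i(v_i^\infty)^2\le2E$, so $v_i^\infty\to0$ as $i\to\infty$. There are thus arbitrarily large $k$ with $v_k^\infty<v_{k+1}^\infty$. For each of them, particles $0,\dots,k$ are eventually isolated. By Lemma 1 they collide only finitely often. ∎

## 8. Discussion

The division into people and kings proposed in [1] can be defined exactly, and the growth of the king population can be bounded without a kinetic or hydrodynamic assumption. The people retain their reference motion. The kings spread sub-ballistically, and in the cold gas they spread at least as fast as the blast-wave law, up to a constant.

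Some restriction on the mass ratio is necessary. For equal masses, and for the solutions of [7], the front is ballistic and the particles behind it come to rest. Both (13) and the negativity statement of Theorem 4 then fail. Theorem 2 shows that any further ballistic solution satisfying (11), periodic or not, must also occur at an algebraic unit. We do not know which units admit one.

The rate in the upper bound is weak. The function $\log^*$ arises because the proof needs many scales, each far larger than the previous one. The bound is therefore asymptotic, and gives no numerical constraint on a simulation with $10^4$ particles. An upper bound of order $t^{2/3}$ remains open, as does the shape of the kings' momentum distribution.

## Appendix A. Bound on the number of collisions

We prove Lemma 1. Let $B(n)$ be the supremum of the possible lengths, so that $B(1)=0$. Work in the centre-of-mass frame, with energy $H>0$, and set
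$$\Phi=\sum_{i=1}^n\Big(i-\frac{n+1}2\Big)m_iv_i .$$
A collision increases $\Phi$ by the momentum it transfers. Since $|\Phi|\le\frac n2\sqrt{2n\mu H}$, the total momentum transferred is at most $n\sqrt{2n\mu H}$.

Call a stretch of the sequence a *round* if every neighbouring pair collides in it. At the start of a round, let $D=\sum|v_{i+1}-v_i|$. The total momentum is zero, so every $|v_i|\le D$. Hence $D\ge\sqrt{2H/(n\mu)}$.

Each relative velocity takes both signs during the round, so their total variations add up to at least $D$. A collision transferring momentum $\delta$ contributes at most $2\delta(1+\mu)/\mu$ to this sum. A round therefore transfers at least $\mu D/(2(1+\mu))$. It follows that there are at most $2(1+\mu)n^2$ disjoint rounds.

Cut the sequence into successive shortest rounds and a remainder. Each piece, with at most one collision removed, omits some pair. It then splits into two independent sequences on fewer than $n$ particles. Thus
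$$B(n)\le\big(2(1+\mu)n^2+1\big)\big(2B(n-1)+1\big),$$
and induction gives $B(n)\le(9(1+\mu)n^2)^n$. ∎

## Appendix B. Size of the minors

We prove Lemma 3. Put $A=2^{n^2}$. Each polynomial $P$ entering the definition of $\varepsilon(n)$ has degree $D=\nu|S|\le nA$. In any row of $(1+\mu)$ times a velocity collision matrix, the absolute values of all the coefficients add up to at most 4. Those of $P$ therefore add up to at most $4^D$.

For algebraic $\mu$ we use Liouville's argument. Let $d$ be the degree of $\mu$. Choose a positive integer $a$ such that $a\mu$ is an algebraic integer, and let $M\ge1$ bound the moduli of the conjugates of $\mu$. Then $a^DP(\mu)$ is a nonzero algebraic integer, all of whose conjugates have modulus at most $(4aM)^D$. Its norm has modulus at least 1, so
$$|P(\mu)|\ge(4aM)^{-dD}.$$

For almost every $\mu$ we count roots. For a given $n$ there are at most $2n\,2^nn^A$ polynomials, each with at most $nA$ roots. The real numbers within $e^{-A^2}$ of one of these roots have measure at most $4n^2A\,2^nn^Ae^{-A^2}$, which is summable in $n$. The leading coefficients are $\pm1$. By the Borel–Cantelli lemma, for almost every $\mu$ and all large $n$, all these polynomials satisfy
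$$|P(\mu)|\ge e^{-nA^3}.$$

In both cases, division by $(1+\mu)^D$ gives $\varepsilon(n)\ge\exp(-e^{n^3})$ for large $n$. By (5), $s_{j+1}\le\exp\exp\exp s_j$ for large $j$, so $\log^*s_j\le3j+O(1)$. Since $s_{2J(K)+3}>\ln K$, we conclude that $\log^*K\le6J(K)+O(1)$. ∎
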